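\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}

\makeatletter
\def\blfootnote{\gdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\soc}{\mathrm{Soc}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lh}{\widehat{L}_r}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\par\medskip\noindent\textbf{Remark.}}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{Weyl modules over Frobenius kernels and the blocks of infinitesimal Schur algebras}
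\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\blfootnote{2020 \textit{Mathematics Subject Classification}: 20G05, 20G43, 17B50}

\begin{abstract}
\textbf{Abstract.} In \cite{BNPS}, Bendel, Nakano, Pillen and Sobaje asked when an indecomposable module for a reductive group $G$ stays indecomposable over the Frobenius kernel $G_r$. We answer this for all Weyl modules and induced modules of $G=\GL_n$, in every characteristic and for every $r$: the restriction is indecomposable unless it is a direct sum of copies of a Steinberg module. The same holds in types $B$ and $D$ in odd characteristic, and in all types in large characteristic. We deduce a description of the blocks of all infinitesimal Schur algebras $S(n,d)_r$, which was previously known for $n=2$. They are the intersections of the blocks of $G_rT$ with the polynomial modules of degree $d$.
\end{abstract}

\section*{Introduction}
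Fix an algebraically closed field $k$ of characteristic $p>0$, and write $G_r$ for the $r$-th Frobenius kernel of $G=\GL_n$. The Weyl module $\Delta(\lambda)$ and the induced module $\nabla(\lambda)$ are indecomposable over $G$, because one has a simple top and the other a simple socle. Over $G_r$ this argument works only for restricted weights. In \cite{BNPS}, Bendel, Nakano, Pillen and Sobaje asked which indecomposable $G$-modules remain indecomposable over $G_r$, and they used Schur functors to find classes of Weyl, induced and tilting modules in type $A$ with this property. For $\SL_2$ and $r=1$, the answer for Weyl modules is part of the classification of indecomposable modules in \cite{Pre}.

We settle the question for the Weyl modules and induced modules of $\GL_n$, with no condition on $n$, $p$, $r$ or $\lambda$. If $\lambda_i-\lambda_{i+1}\not\equiv -1 \bmod p^r$ for at least one $i<n$, then $\Delta(\lambda)$ and $\nabla(\lambda)$ are indecomposable over $G_r$ (Theorem \ref{thm:main}). For all other weights, they are known to be direct sums of copies of a Steinberg module. The proof also covers types $B$ and $D$ for $p>2$, type $C_n$ for $p>n$, and every type for large $p$. Outside type $A$, some small characteristics remain open.

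Our second result concerns the infinitesimal Schur algebras $S(n,d)_r$ of Doty, Nakano and Peters \cite{DNP2}. Their modules are the polynomial $G_rT$-modules of degree $d$, where $T$ is the diagonal torus. The blocks of $G_rT$ are known by work of Jantzen, and those of the Schur algebra $S(n,d)$ by work of Donkin \cite{Don}. The blocks of $S(n,d)_r$ were found in \cite{DNP1} for $n=2$, $r=1$, and by Cox \cite{Cox} for $n=2$ and all $r$. The case $n\geq 3$ was left open. We prove that for all $n$, two simple $S(n,d)_r$-modules lie in the same block if and only if they lie in the same block of $G_rT$ (Theorem \ref{thm:blocks}).

The method has a parallel in work of Drenkhahn \cite{Dre}. He treats $G_rT$-modules as graded $G_r$-modules and polynomial modules as those satisfying a condition on their degrees. By results of Farnsteiner \cite{Far}, suitable powers of the Heller operator and of the Auslander-Reiten translation act on modules of complexity one as shifts of the grading, and Drenkhahn obtains finiteness theorems by comparing these shifts with the permitted degrees. Shifts of the grading appear twice in our proof. First, the shift by which $\Omega^2$ acts on modules of complexity one locates the only non-projective summand of a $p$-th symmetric power. This restricts the shifts that a $G_r$-endomorphism can induce on the socle of $\nabla(\lambda)$. Second, no non-zero dominant weight satisfies this restriction.

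In Section 1, we fix notation and describe the $G_r$-socle of an induced module.

In Section 2, we study $p$-th powers by means of modules of complexity one for root subgroups and derive the restriction on shifts.

In Section 3, we apply it to endomorphisms and prove the indecomposability theorem.

In Section 4, we specialize to $\GL_n$ and determine the blocks of $S(n,d)_r$ and their idempotents.

Our reference for algebraic groups and their Frobenius kernels is \cite{Jan}.

\section{Induced modules as graded $G_r$-modules}
This section provides the notation and two preparatory lemmas. All modules other than $k[G]$ are finite-dimensional.

Let $r\geq1$ and $q=p^r$. Let $G$ be a connected reductive group over $k$ with simply connected derived group and irreducible root system $\Phi$, for instance $\GL_n$ with $n\geq2$. Choose a maximal torus $T$ and a set $S$ of simple roots. Let $B=TU$ be the Borel subgroup belonging to the negative roots. We write $X$ for the character group of $T$, $X^+$ for the set of dominant weights, and
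\[
X_r=\{\lambda\in X\mid 0\leq\langle\lambda,\alpha^\vee\rangle<q \text{ for all }\alpha\in S\}.
\]
Fix fundamental weights $\omega_\alpha\in X$ for $\alpha\in S$. Let $e(\Phi)\in\{1,2,3\}$ be the largest multiplicity of an edge in the Dynkin diagram, with $e(A_1)=1$. Thus the condition $p>e(\Phi)$ always holds in type $A$.

Every $\lambda\in X$ can be written as $\lambda=\lambda^0+q\lambda^1$ with $\lambda^0\in X_r$. If $\lambda$ is dominant, so is $\lambda^1$. The simple $G$-module $L(\lambda^0)$ remains simple over $G_r$ \cite[II.3.15]{Jan}. A $G_rT$-module is an $X$-graded $G_r$-module via its weight spaces, and for $\xi\in qX$ we write $M[\xi]=M\otimes k_\xi$ for its shift. The simple $G_rT$-modules are the $\Lh(\lambda)=L(\lambda^0)[q\lambda^1]$, see \cite[II.9.6]{Jan}.

We say that $\lambda$ is of \emph{Steinberg type} if $\langle\lambda^0,\alpha^\vee\rangle=q-1$ for all $\alpha\in S$. In this case $\Lh(\lambda)$ is projective and injective over $G_r$ and over $G_rT$ \cite[II.10.2, II.11.8]{Jan}.

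Let $G$ act on the integral domain $k[G]$ by left translation. For $\mu\in X^+$ we have
\[
\nabla(\mu)=\ind_B^G k_\mu=\{y\in k[G]\mid y(gb)=\mu(b)^{-1}y(g)\text{ for all } g\in G,\ b\in B\},
\]
and we identify $L(\mu)$ with the socle of this module. Evaluation at the identity is a $B$-linear map $\ev\colon\nabla(\mu)\to k_\mu$. Let $v_\mu$ be the vector of weight $\mu$ with $\ev(v_\mu)=1$. Multiplication in $k[G]$ maps $\nabla(\mu)\otimes\nabla(\nu)$ to $\nabla(\mu+\nu)$, and $v_\mu v_\nu=v_{\mu+\nu}$.

For a subspace $V\subseteq k[G]$, the set $V^{[q]}=\{y^q\mid y\in V\}$ is again a subspace. It is a $G$-submodule if $V$ is one. We have $k[G]^{G_r}=k[G]^{[q]}$, so multiplication by a $q$-th power is $G_r$-linear.

For $\alpha\in S$, the root subgroup of $-\alpha$ acts by $x_{-\alpha}(t)y=\sum_{j\geq0}t^jf_\alpha^{(j)}y$. The operators $f_\alpha^{(j)}$ with $j<q$ lie in $\Dist(U_r)$. Since $x_{-\alpha}(t)$ is an algebra automorphism, we get
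\begin{equation}\label{eq:leibniz}
f_\alpha^{(j)}(yz)=\sum_{l=0}^{j}f_\alpha^{(l)}y\cdot f_\alpha^{(j-l)}z,
\qquad
f_\alpha^{(j)}(y^{p^i})=\begin{cases}(f_\alpha^{(j/p^i)}y)^{p^i}&\text{if }p^i\mid j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $f_\alpha=f_\alpha^{(1)}$ is a derivation, and $f_\alpha^p=0$. Moreover,
\begin{equation}\label{eq:string}
f_\alpha^{(j)}v_\mu=0\quad\text{for } j>\langle\mu,\alpha^\vee\rangle .
\end{equation}

The following description of the socle is well known and goes back to Andersen. We prove it in the explicit form that we need.

\begin{lemma}\label{lem:socle}
Let $\lambda=\lambda^0+q\lambda^1\in X^+$ and $E=\nabla(\lambda^1)^{[q]}$. Then multiplication is an isomorphism of $G$-modules
\[
L(\lambda^0)\otimes E\longrightarrow\soc_{G_r}\nabla(\lambda).
\]
\end{lemma}

\begin{proof}
The isotypic components of $\soc_{G_r}\nabla(\lambda)$ are $G$-submodules, and each non-zero one contains $L(\lambda)$. Hence there is only one, and
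\[
\soc_{G_r}\nabla(\lambda)\cong L(\lambda^0)\otimes H,\qquad H=\Hom_{G_r}(L(\lambda^0),\nabla(\lambda)),
\]
see \cite[II.3.16]{Jan}. The group $G_r$ acts trivially on $H$. By Steinberg's tensor product theorem, the $G$-socle of $H$ is $L(q\lambda^1)$. All weights of $H$ are $\leq q\lambda^1$, so there is a $B$-linear map $H\to k_{q\lambda^1}$ which is non-zero on the socle. Frobenius reciprocity now embeds $H$ into $\nabla(q\lambda^1)^{G_r}=E$.

Conversely, sending $y\in E$ to multiplication by $y$ is an injective linear map $E\to H$. By dimension, it is bijective.
\end{proof}

Write $\nu\in X^+$ as $\nu=\chi+\omega_{\alpha_1}+\dots+\omega_{\alpha_l}$, where $\chi$ is a character of $G$. We let
\[
C(\nu)=\nabla(\chi)L(\omega_{\alpha_1})\cdots L(\omega_{\alpha_l})\subseteq\nabla(\nu)
\]
be the span of all products of elements of these modules. It is a non-zero $G$-submodule.

\begin{lemma}\label{lem:generation}
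\begin{enumerate}[(1)]
\item If $p>e(\Phi)$, then $L(\omega_\alpha)$ is spanned by the vectors $f_{\beta_1}\cdots f_{\beta_j}v_{\omega_\alpha}$ with $j\geq0$ and $\beta_1,\dots,\beta_j\in S$.
\item If $\nabla(\omega_\alpha)$ is simple for all $\alpha\in S$ with $\langle\nu,\alpha^\vee\rangle>0$, then $C(\nu)=\nabla(\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $L(\omega_\alpha)$ is simple over $G_1$, so $v_{\omega_\alpha}$ generates it over $\mathrm{Lie}(U)$. The Chevalley structure constants for pairs of roots whose sum is a root are non-zero integers of absolute value at most $e(\Phi)$. Hence the $f_\beta$ with $\beta\in S$ generate $\mathrm{Lie}(U)$.

(2) The multiplication $\nabla(\mu)\otimes\nabla(\mu')\to\nabla(\mu+\mu')$ is surjective for all $\mu,\mu'\in X^+$, see \cite{RR} or \cite[II.14.20]{Jan}.
\end{proof}

\section{Modules of complexity one and $p$-th powers}
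Our aim in this section is to show that many vectors in the $G_r$-socle of an induced module are annihilated by every $U_r$-invariant linear form.

Let $\Lambda=k[D]/(D^p)$ be the distribution algebra of the first Frobenius kernel of a root subgroup. It is a graded Hopf algebra with $D$ primitive of degree $1$. For a graded $\Lambda$-module $M$ we put $M[j]_i=M_{i-j}$, and $k$ denotes the trivial module in degree $0$. Projective and injective modules coincide, and the non-projective indecomposable modules have complexity one. The minimal graded projective resolution of $k$ shows that
\begin{equation}\label{eq:shift}
\Omega^2(k)\cong k[p],\qquad\text{and}\qquad\Omega(k)\cong k[1]\ \text{ if }p=2.
\end{equation}
The next lemma is a graded form of a classical fact on symmetric powers of the regular representation, cf.\ \cite{AF}. What matters to us is the degree of the trivial summand.

\begin{lemma}\label{lem:sym}
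Let $P$ be the free graded $\Lambda$-module on one generator of degree $0$. Then $S^p(P)\cong k\oplus Q$ with $Q$ graded projective.
\end{lemma}

\begin{proof}
The Koszul complex
\[
0\to{\textstyle\bigwedge^{p}}P\to{\textstyle\bigwedge^{p-1}}P\otimes S^1(P)\to\dots\to{\textstyle\bigwedge^{1}}P\otimes S^{p-1}(P)\to S^p(P)\to0
\]
is an exact sequence of graded $\Lambda$-modules. For $1\leq i\leq p-1$, the module $\bigwedge^iP$ is a direct summand of $P^{\otimes i}$. Hence the $p-1$ middle terms are projective, and $S^p(P)$ is the direct sum of $\Omega^{-(p-1)}(\bigwedge^pP)$ and a projective module.

We have $\bigwedge^pP\cong k[p(p-1)/2]$. By \eqref{eq:shift}, $\Omega^{-(p-1)}$ shifts a trivial module by $-p(p-1)/2$. The two shifts cancel.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\alpha\in S$, $\nu\in X^+$ and $s\in\nabla(\nu)$. Then $(f_\alpha s)^{p^l}\in f_\alpha^{p-1}\nabla(p^l\nu)$ for all $l\geq1$.
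\end{lemma}

\begin{proof}
Let $u$ be the generator of $P$. The element $(Du)^p\in S^p(P)$ has degree $p\neq0$, so it lies in the summand $Q$ of Lemma \ref{lem:sym}. It is annihilated by $D$, and therefore belongs to $D^{p-1}Q$.

Let $D$ act on $k[G]$ as $f_\alpha$. The $\Lambda$-linear map $P\to\nabla(\nu)$ with $u\mapsto s$ induces a $\Lambda$-linear map $S^p(P)\to\nabla(p\nu)$. This proves the case $l=1$. It shows in particular that $(f_\alpha s)^p\in f_\alpha\nabla(p\nu)$, so the general case follows by induction.
\end{proof}

\begin{remark}
The case $l=1$ is also a consequence of the classical identity $D^{p-1}(s^{p-1}Ds)=s^{p-1}D^ps-(Ds)^p$ for derivations, which is usually attributed to Hochschild \cite{Hoc}.
\end{remark}

Let $\Dist^+(U_r)$ be the augmentation ideal of $\Dist(U_r)$. For $\mu\in X^+$ we put
\[
I(\mu)=\Dist^+(U_r)\,\nabla(\mu).
\]
This is a $B$-submodule of $\nabla(\mu)$, because $B$ normalizes $U_r$. It is annihilated by $\ev$ and mapped into itself by every $G_r$-endomorphism of $\nabla(\mu)$. For $\nu\in X^+$ we also have
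\begin{equation}\label{eq:ideal}
I(\mu)\cdot\nabla(\nu)^{[q]}\subseteq I(\mu+q\nu).
\end{equation}

\begin{proposition}\label{prop:root}
Let $\kappa\in X_r$, $\nu\in X^+$, and let $\alpha\in S$ satisfy $\langle\kappa,\alpha^\vee\rangle<q-1$. Then $v_\kappa(f_\alpha s)^q\in I(\kappa+q\nu)$ for every $s\in\nabla(\nu)$.
\end{proposition}

\begin{proof}
Some $p$-adic digit of $\langle\kappa,\alpha^\vee\rangle$ is smaller than $p-1$. So we can write
\[
\langle\kappa,\alpha^\vee\rangle=a+bp^i+cp^{i+1}
\]
with $0\leq i<r$, $0\leq a<p^i$, $0\leq b\leq p-2$ and $c\geq0$. The weight $\kappa'=\kappa-(bp^i+cp^{i+1})\omega_\alpha$ is dominant, and $\langle\kappa',\alpha^\vee\rangle=a$. Putting $v=v_{b\omega_\alpha}$ and $w=v_{c\omega_\alpha}$, we have $v_\kappa=v_{\kappa'}(vw^p)^{p^i}$.

By Lemma \ref{lem:power}, there is $y\in\nabla(p^{r-i}\nu)$ with $(f_\alpha s)^{p^{r-i}}=f_\alpha^{p-1}y$. Define
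\[
z=w^p\sum_{j=0}^{p-2}(-1)^j\,(f_\alpha^{j}v)\,(f_\alpha^{p-2-j}y).
\]
We have $f_\alpha(w^p)=0$, and $f_\alpha^{p-1}v=0$ by \eqref{eq:string}. Hence the sum for $f_\alpha z$ telescopes, and
\[
f_\alpha z=w^p\,v\,f_\alpha^{p-1}y=vw^p(f_\alpha s)^{p^{r-i}}.
\]
Now \eqref{eq:leibniz} gives
\[
f_\alpha^{(p^i)}\big(v_{\kappa'}z^{p^i}\big)=\big(f_\alpha^{(p^i)}v_{\kappa'}\big)z^{p^i}+v_{\kappa'}(f_\alpha z)^{p^i}.
\]
The first summand vanishes by \eqref{eq:string}, since $a<p^i$. The second equals $v_\kappa(f_\alpha s)^q$. Finally, $v_{\kappa'}z^{p^i}\in\nabla(\kappa+q\nu)$ and $f_\alpha^{(p^i)}\in\Dist^+(U_r)$.
\end{proof}

For $\kappa\in X_r$, we put
\[
J(\kappa)=\{\alpha\in S\mid\langle\kappa,\alpha^\vee\rangle=q-1\}.
\]

\begin{proposition}\label{prop:support}
Suppose that $p>e(\Phi)$. Let $\kappa\in X_r$ and $\nu\in X^+$. If $s\in C(\nu)$ has weight $\nu-\gamma$ with $\gamma\notin\Z J(\kappa)$, then $v_\kappa s^q\in I(\kappa+q\nu)$.
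\end{proposition}

\begin{proof}
For $\mu\in X^+$, consider the subspace
\[
N(\mu)=\{s\in\nabla(\mu)\mid v_\kappa s^q\in I(\kappa+q\mu)\}.
\]
It has the following properties:
\begin{enumerate}[(a)]
\item $N(\mu)\nabla(\mu')\subseteq N(\mu+\mu')$ for all $\mu'\in X^+$.
\item $f_\alpha\nabla(\mu)\subseteq N(\mu)$ for all $\alpha\in S\setminus J(\kappa)$.
\item $N(\mu)$ is a $U$-submodule of $\nabla(\mu)$.
\end{enumerate}
Property (a) follows from \eqref{eq:ideal}, and (b) is Proposition \ref{prop:root}. To prove (c), note that $L(\kappa)=\Dist(U_r)v_\kappa$, because $L(\kappa)$ is simple over $G_r$. So all weight spaces of $L(\kappa)$ other than the highest lie in $I(\kappa)$. For $u\in U(k)$, this gives $uv_\kappa-v_\kappa\in I(\kappa)$. If $s\in N(\mu)$, then
\[
v_\kappa(us)^q=u(v_\kappa s^q)-(uv_\kappa-v_\kappa)(us)^q\in I(\kappa+q\mu)
\]
by \eqref{eq:ideal}. This proves (c). In particular, $N(\mu)$ is stable under every $f_\beta$ with $\beta\in S$.

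First let $\nu=\omega_\alpha$. By Lemma \ref{lem:generation}(1), $s$ is a linear combination of vectors $f_{\beta_1}\cdots f_{\beta_j}v_\nu$ with $\beta_1+\dots+\beta_j=\gamma$. In each of them some $\beta_i$ lies outside $J(\kappa)$. Hence $s\in N(\nu)$ by (b) and (c).

In general, $s$ is a linear combination of products $v_\chi s_1\cdots s_l$, where $s_i\in L(\omega_{\alpha_i})$ has weight $\omega_{\alpha_i}-\gamma_i$ and $\gamma_1+\dots+\gamma_l=\gamma$. In each product some $\gamma_i$ lies outside $\Z J(\kappa)$. Then $s_i\in N(\omega_{\alpha_i})$ by the first case, and the product lies in $N(\nu)$ by (a).
\end{proof}

\section{Restriction to Frobenius kernels}
We now turn to the algebra $\End_{G_r}(\nabla(\lambda))$. The group $G$ acts on it by conjugation, and an element of weight $\xi$ is a $G_rT$-homomorphism $\nabla(\lambda)[\xi]\to\nabla(\lambda)$. Proposition \ref{prop:support} limits the shifts $\xi$ that can be detected on the socle.

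\begin{theorem}\label{thm:scalar}
Suppose that $p>e(\Phi)$ and that $\lambda=\lambda^0+q\lambda^1\in X^+$ is not of Steinberg type. Then every $G_r$-endomorphism of $\nabla(\lambda)$ acts as a scalar on the submodule $L(\lambda^0)\,C(\lambda^1)^{[q]}$, and in particular on $L(\lambda)$.
\end{theorem}

\begin{proof}
Put $J=J(\lambda^0)$, which is a proper subset of $S$. Let
\[
A=\End_{G_r}(\nabla(\lambda)),\qquad E_0=C(\lambda^1)^{[q]}\subseteq E=\nabla(\lambda^1)^{[q]}.
\]
Every $\varphi\in A$ preserves the $G_r$-socle. By Lemma \ref{lem:socle} and Schur's lemma, there is a unique linear map $\bar\varphi\colon E_0\to E$ such that
\[
\varphi(wy)=w\,\bar\varphi(y)\qquad\text{for all } w\in L(\lambda^0),\ y\in E_0.
\]
The map $\varphi\mapsto\bar\varphi$ is $G$-linear, so its image $\bar A$ is a $G$-submodule of $\Hom_k(E_0,E)$. We must show that $\bar A$ is spanned by the inclusion. Consider the $B$-linear map
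\[
\pi\colon\bar A\to\Hom_k(E_0,k_{q\lambda^1}),\qquad\bar\varphi\mapsto\ev\circ\bar\varphi,
\]
and let $M$ be its image.

We first show that all weights of $M$ lie in $\Z J$. Let $\xi$ be such a weight, and choose $\varphi\in A$ of weight $\xi$ with $\pi(\bar\varphi)\neq0$. There is a weight vector $s\in C(\lambda^1)$ with $\ev(\bar\varphi(s^q))\neq0$. Writing its weight as $\lambda^1-\gamma$, we get $\xi=q\gamma$. Now
\[
\ev\big(\varphi(v_{\lambda^0}s^q)\big)=\ev(v_{\lambda^0})\,\ev(\bar\varphi(s^q))\neq0,
\]
whereas $\ev\circ\varphi$ vanishes on $I(\lambda)$. Thus $v_{\lambda^0}s^q\notin I(\lambda)$, and Proposition \ref{prop:support} gives $\gamma\in\Z J$. Hence $\xi\in\Z J$.

Next, $\pi$ induces a $G$-homomorphism $\bar A\to\ind_B^GM$, and this map is injective. Indeed, if $\bar\varphi$ lies in its kernel, then $\pi(g\bar\varphi g^{-1})=0$ for all $g\in G(k)$. This says that every function in the image of $\bar\varphi$ vanishes at every point of $G$.

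Since induction is left exact, $\ind_B^GM$ has a filtration whose factors embed into modules $\ind_B^Gk_\xi$ with $\xi\in\Z J$. Such a module is zero unless $\xi$ is dominant. The inverse of the Cartan matrix of an irreducible root system has positive entries, so a non-zero dominant element of $\Z\Phi$ involves every simple root. As $J\neq S$, the only dominant element of $\Z J$ is $0$.

It follows that $0$ is the only weight of $\bar A$. Then $T$ and all root subgroups act trivially on $\bar A$, so that
\[
\bar A\subseteq\Hom_G(E_0,\nabla(q\lambda^1))\cong\Hom_B(E_0,k_{q\lambda^1}).
\]
The space on the right has dimension at most one, because the weight $q\lambda^1$ has multiplicity one in $E_0$. Hence $\bar A$ is spanned by the inclusion. The last assertion holds because every non-zero $G$-submodule of $\nabla(\lambda)$ contains $L(\lambda)$.
\end{proof}

\begin{theorem}\label{thm:main}
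Let $\lambda=\lambda^0+q\lambda^1\in X^+$.
\begin{enumerate}[(1)]
\item Suppose that $\lambda$ is not of Steinberg type, that $p>e(\Phi)$, and that $\nabla(\omega_\alpha)$ is simple for every $\alpha\in S$ with $\langle\lambda,\alpha^\vee\rangle\geq q$. Then $\nabla(\lambda)$ and $\Delta(\lambda)$ are indecomposable over $G_r$, and hence over $G_rT$.
\item If $\lambda$ is of Steinberg type, then over $G_r$ both modules are direct sums of $\dim_k\nabla(\lambda^1)$ copies of $L(\lambda^0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The contravariant duality of \cite[II.2.12]{Jan} is defined for $G_r$-modules as well. It interchanges $\nabla(\lambda)$ and $\Delta(\lambda)$ and fixes the simple modules. So it suffices to consider $\nabla(\lambda)$.

(1) By Lemma \ref{lem:generation}(2), we have $C(\lambda^1)=\nabla(\lambda^1)$. Lemma \ref{lem:socle} and Theorem \ref{thm:scalar} show that every $G_r$-endomorphism acts as a scalar on $\soc_{G_r}\nabla(\lambda)$. An idempotent endomorphism therefore acts on the socle as $0$ or as $1$. Its image or its kernel then has zero socle, and so is zero.

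(2) The socle described in Lemma \ref{lem:socle} is injective over $G_r$, so it is the whole module.
\end{proof}

Part (2) is the well-known identity of Andersen and Haboush \cite[II.3.19]{Jan}. The hypotheses of part (1) on $p$ and on the fundamental modules are often automatic.

\begin{corollary}\label{cor:types}
Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\Phi$ has type $A$;
\item $\Phi$ has type $B$ or $D$, and $p>2$;
\item $\Phi$ has type $C_n$, and $p>n$;
\item $p\geq h+5$, where $h$ is the Coxeter number of $\Phi$.
\end{enumerate}
Then $\nabla(\lambda)$ is decomposable over $G_r$ if and only if $\lambda$ is of Steinberg type and $\lambda\notin X_r$. The same holds for $\Delta(\lambda)$.
\end{corollary}

\begin{proof}
In each case $p>e(\Phi)$, and all $\nabla(\omega_\alpha)$ are simple. In (i), the weights of $\nabla(\omega_\alpha)$ form a single Weyl group orbit. For (ii) see \cite[II.8.21]{Jan}, and for (iii) see \cite{PS}. In (iv), the coefficients of the highest coroot are at most $6$, so $\omega_\alpha$ lies in the closure of the lowest alcove and \cite[II.5.6]{Jan} applies.

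Now use Theorem \ref{thm:main}, noting that $\dim_k\nabla(\lambda^1)=1$ if and only if $\lambda\in X_r$.
\end{proof}

\begin{remark}
If $p>e(\Phi)$ but some fundamental module is not simple, Theorem \ref{thm:scalar} still has a consequence for every $\lambda$ not of Steinberg type: in any decomposition of $\nabla(\lambda)$ over $G_r$, one summand contains all of $L(\lambda)$. We do not know whether further summands can occur.
\end{remark}

\section{The blocks of infinitesimal Schur algebras}
From now on, $G=\GL_n$ with $n\geq2$, $T$ is the diagonal torus, and $X=\Z^n$ has the standard basis $\varepsilon_1,\dots,\varepsilon_n$. We write $|\lambda|=\sum_i\lambda_i$. A \emph{partition} will always be a partition of $d$ with at most $n$ parts.

The Schur algebra $S(n,d)$ is the dual of the degree $d$ part of the bialgebra $k[X_{ij}]$ of $n\times n$-matrices. The infinitesimal Schur algebra $S(n,d)_r$ is the dual of the degree $d$ part of
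\[
k[X_{ij}]/(X_{ij}^q\mid i\neq j),
\]
so it is a subalgebra of $S(n,d)$. By a theorem of Jantzen \cite[Appendix]{Nak}, its modules are precisely the $G_rT$-modules all of whose weights lie in $\N_0^n$ and have degree $d$; see also \cite[Section 3]{Dre}. They form a full subcategory closed under submodules, factor modules and extensions.

We normalize the decomposition $\lambda=\lambda^0+q\lambda^1$ by requiring $0\leq\lambda^0_n<q$, which makes it unique. The coordinates of the weights of $L(\lambda^0)$ are at least $\lambda^0_n$, and this value is attained in every position. Hence the simple $S(n,d)_r$-modules are the $\Lh(\lambda)$ with $\lambda$ in
\[
\Gamma=\{\lambda\in\Z^n\mid |\lambda|=d,\ \lambda^1\in\N_0^n\},
\]
as shown in \cite{DNP2}. Every partition $\kappa$ belongs to $\Gamma$. By Steinberg's tensor product theorem, $L(\kappa)$ is the direct sum of the $G_rT$-modules $\Lh(\kappa^0+q\nu)$, where $\nu$ runs through the weights of $L(\kappa^1)$ with multiplicities. In particular, $\Lh(\kappa)$ is one of the summands.

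For $\lambda\in\Z^n$, let $m(\lambda)$ be the least $m\geq1$ such that the numbers $\lambda_i-i$ are not all congruent modulo $p^m$. We put $m(\lambda)=\infty$ if there is no such $m$. Then $\lambda$ is of Steinberg type if and only if $m(\lambda)>r$. If $m(\lambda)<\infty$, we write $\lambda\sim\mu$ when $|\lambda|=|\mu|$ and there is a permutation $w$ with
\[
\mu_i-i\equiv\lambda_{w(i)}-w(i)\pmod{p^{m(\lambda)}}\qquad\text{for all } i.
\]
This implies $m(\mu)=m(\lambda)$, so $\sim$ is an equivalence relation. We need two known results.

\begin{enumerate}[(A)]
\item (Donkin \cite{Don}.) For partitions $\kappa,\kappa'$, the modules $L(\kappa)$ and $L(\kappa')$ lie in the same block of $S(n,d)$ if and only if $\kappa\sim\kappa'$.
\item (Jantzen \cite[II.9.22]{Jan}.) Let $m(\lambda)\leq r$. If $\Lh(\mu)$ and $\Lh(\lambda)$ lie in the same block of $G_r$, then $\mu\in W\cdot\lambda+p^{m(\lambda)}\Z\Phi+qX$, where the Weyl group $W$ acts by the dot action. If also $|\lambda|=|\mu|$, this gives $\lambda\sim\mu$.
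\end{enumerate}

\begin{lemma}\label{lem:chain}
Let $\lambda,\mu\in\Gamma$ satisfy $m(\lambda)\leq r$ and $\lambda\sim\mu$. Then there are $S(n,d)$-modules $V_1,\dots,V_l$, each indecomposable over $G_r$, with the following properties:
\begin{enumerate}[(1)]
\item $\Lh(\lambda)$ is a $G_rT$-composition factor of $V_1$, and $\Lh(\mu)$ is one of $V_l$.
\item For $1\leq i<l$, the modules $V_i$ and $V_{i+1}$ have a common $G_rT$-composition factor.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the partition $\lambda^+=\lambda^0+q|\lambda^1|\varepsilon_1$. It is congruent to $\lambda$ modulo $q$ and $m(\lambda)\leq r$, so $\lambda^+\sim\lambda$. The module $\nabla(|\lambda^1|\varepsilon_1)$ is a symmetric power of $k^n$ and has $\lambda^1$ as a weight. By Lemma \ref{lem:socle}, $\Lh(\lambda)$ is a submodule of $\nabla(\lambda^+)$. Define $\mu^+$ in the same way.

Since $\lambda^+\sim\mu^+$, (A) provides partitions
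\[
\lambda^+=\kappa_1,\ \kappa_2,\ \dots,\ \kappa_l=\mu^+
\]
such that, for every $i<l$, there is a non-split extension between $L(\kappa_i)$ and $L(\kappa_{i+1})$ in one of the two orders. All $\kappa_i$ lie in one block of $S(n,d)$, so $m(\kappa_i)=m(\lambda)\leq r$. By Corollary \ref{cor:types}, $V_i=\nabla(\kappa_i)$ is indecomposable over $G_r$.

By \cite[II.2.12, II.2.14]{Jan}, either $L(\kappa_i)$ is a composition factor of $V_{i+1}$, or $L(\kappa_{i+1})$ is a composition factor of $V_i$. Thus $V_i$ and $V_{i+1}$ have a common composition factor over $G$, and therefore over $G_rT$.
\end{proof}

\begin{theorem}\label{thm:blocks}
For distinct $\lambda,\mu\in\Gamma$, the following statements are equivalent:
\begin{enumerate}[(1)]
\item $\Lh(\lambda)$ and $\Lh(\mu)$ lie in the same block of $S(n,d)_r$.
\item $\Lh(\lambda)$ and $\Lh(\mu)$ lie in the same block of $G_rT$.
\item $m(\lambda)\leq r$ and $\lambda\sim\mu$.
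\end{enumerate}
\end{theorem}

\begin{proof}
The $S(n,d)_r$-modules form a full subcategory of the $G_rT$-modules, so (1) implies (2).

Suppose that (2) holds. If $m(\lambda)>r$, then $\Lh(\lambda)$ is projective and injective, and it is the only simple module in its block. Hence $m(\lambda)\leq r$. An indecomposable $G_rT$-module is indecomposable over $G_r$, by the theorem of Gordon and Green \cite{GG} in the form given in \cite[Section 1]{Dre}. So the two simple modules lie in the same block of $G_r$, and (B) yields (3).

Suppose that (3) holds. The modules $V_i$ of Lemma \ref{lem:chain} are indecomposable $S(n,d)_r$-modules, so each of them lies in a single block. Consecutive ones lie in the same block, and (1) follows.
\end{proof}

The theorem can be restated in terms of the inclusion $S(n,d)_r\subseteq S(n,d)$.

\begin{corollary}
Let $b$ be the block idempotent of $S(n,d)$ belonging to a partition $\kappa$ with $m(\kappa)\leq r$. Then $b$ lies in $S(n,d)_r$ and is a block idempotent of this algebra. All other blocks of $S(n,d)_r$ are full matrix algebras, one for each $\lambda\in\Gamma$ of Steinberg type.
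\end{corollary}

\begin{proof}
Let $b'$ be the block idempotent of $S(n,d)_r$ belonging to $\Lh(\kappa)$, and let $\kappa'$ be any partition. The $G_rT$-composition factors of $L(\kappa')$ have highest weights congruent to $\kappa'$ modulo $q$. By Theorem \ref{thm:blocks}, they all belong to $b'$ if $\kappa'\sim\kappa$, and none of them does otherwise. In view of (A), $b'$ acts as the identity on $bS(n,d)$ and as zero on $(1-b)S(n,d)$. Hence $b'=b'b+b'(1-b)=b$.

Every $\lambda\in\Gamma$ with $m(\lambda)\leq r$ is equivalent to the partition $\lambda^+$, so its block arises in this way. For the remaining $\lambda\in\Gamma$, the simple module $\Lh(\lambda)$ is projective and injective.
\end{proof}

Finally, the same modules determine the blocks after the grading is forgotten.

\begin{corollary}
Let $u(n,d)_r$ be the image of $\Dist(G_r)$ in $S(n,d)$. Two simple $u(n,d)_r$-modules lie in the same block if and only if they lie in the same block of $G_r$.
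\end{corollary}

\begin{proof}
The algebra $u(n,d)_r$ is a factor algebra of $\Dist(G_r)$, which gives one implication. As $S(n,d)$ is a faithful $u(n,d)_r$-module, every simple module is the restriction of some $\Lh(\lambda)$ with $\lambda\in\Gamma$.

Suppose that $\Lh(\lambda)$ and $\Lh(\mu)$, with $\lambda,\mu\in\Gamma$, lie in the same block of $G_r$. If $m(\lambda)>r$, they are isomorphic over $G_r$. Otherwise $\lambda\sim\mu$ by (B), and the modules of Lemma \ref{lem:chain} are indecomposable $u(n,d)_r$-modules linking them.
\end{proof}

\end{document}
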